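\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Magnetic Riesz transforms on $L^p$]{A short proof of the $L^p$ estimates for Riesz transforms of magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Ali proved that the Riesz transforms of $(\frac1i\nabla-\ba)^2$ are bounded on $L^p(\R^n)$, $1<p<\infty$, when the magnetic field satisfies Shen's reverse H\"older and gradient conditions. We give a short proof of this theorem and of its weak type endpoint. A weighted integration by parts yields the second order estimates, and the three lines theorem turns them into first order ones. No estimate for the fundamental solution is needed.
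\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $\ba=(a_1,\dots,a_n)\in L^2_{loc}(\R^n)^n$ be real. We study the operator
\[
H=\sum_{j=1}^nL_j^2,\qquad L_j=\frac1i\,\partial_j-a_j ,
\]
whose magnetic field $B=\curl\ba$ has entries $b_{jk}=\partial_ka_j-\partial_ja_k$. Write $L=(L_1,\dots,L_n)$ and $|B|=\sum_{j,k}|b_{jk}|$. Precisely, $H$ is the self-adjoint operator on $L^2(\R^n)$ given by the form $\langle Lu,Lv\rangle$ on
\[
\V=\{u\in L^2\,;\ Lu\in L^2\}=\D(H^{1/2}).
\]
It is injective and $\|Lu\|_2=\|H^{1/2}u\|_2$. The vector of Riesz transforms $\Rz=LH^{-1/2}$ therefore extends to an isometry defined on all of $L^2$.

For $1<p\le2$, the $L^p$ boundedness of $\Rz$ holds for every $\ba$, by Sikora \cite{Sik} and Duong, Ouhabaz and Yan \cite{DOY}. Recent treatments of this range and of the endpoint $p=1$ are in \cite{ALLOR} and \cite{Ou}. The range $p>2$ was obtained by Ben Ali \cite{BA}, under the conditions with which Shen \cite{Sh3} had estimated $L_jL_kH^{-1}$. Two definitions are needed to state them.

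\begin{deff}\label{def:RH}
For $q>1$, an almost everywhere positive function $\omega\in L^q_{loc}$ belongs to $RH_q$ if $(\fint_Q\omega^q)^{1/q}\le C\fint_Q\omega$ for all cubes $Q$. The symbol $RH_1$, which occurs below when $n=2$, has its usual meaning $\bigcup_{q>1}RH_q=A_\infty$.
\end{deff}

\noindent\textit{Notation.} We write $\fint_Q$ for the mean over $Q$. The cube $Q(x,r)$ has center $x$ and sidelength $r$, and $\lambda Q(x,r)=Q(x,\lambda r)$. The constants $C$, and those implied by $\approx$, depend only on $n$, $p$ and the data in \eqref{hyp} below.

\begin{deff}[Shen \cite{Sh1}]
The auxiliary function $m=m(\cdot,|B|)$ and its reciprocal $\rho$ are given by
\[
\frac1{m(x)}=\rho(x)=\sup\Big\{r>0\,;\ r^2\fint_{Q(x,r)}|B|\le1\Big\}.
\]
\end{deff}

Our purpose is to give a simple proof of the main result of \cite{BA}.

\begin{theo}[{\cite[Theorem 1.3]{BA}}]\label{th:main}
Let $\ba\in L^2_{loc}(\R^n)^n$ and assume that
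\begin{equation}\label{hyp}
|B|\in RH_{n/2},\qquad |\nabla B|\le c\,m^3 .
\end{equation}
Then, for $1<p<\infty$,
\begin{equation}\label{eq:Lp}
\|LH^{-1/2}f\|_p\le C\|f\|_p,\qquad f\in L^2\cap L^p,
\end{equation}
and for $\alpha>0$,
\begin{equation}\label{eq:weak}
|\{|Lu|>\alpha\}|\le\frac2\alpha\,\|H^{1/2}u\|_1,\qquad u\in\V.
\end{equation}
In particular, both estimates hold on $C_0^\infty(\R^n)$.
\end{theo}

The proof in \cite{BA} reduces \eqref{eq:Lp} to bounds for $LH^{-1}L^\star$ and $LH^{-1}m$. The reduction rests on a reverse Riesz inequality, which comes from a long Calder\'on--Zygmund decomposition with a different gauge on each Whitney cube. The two operators are then handled by an $L^p$ criterion for operators without kernels. This uses the pointwise bounds for solutions and the $L^p$ bound for $m^2H^{-1}$ from \cite{Sh3}, while the range $p<2$ is taken from \cite{Sik,DOY}.

We use none of these results. In \cite{BA} the second order estimates are deduced from the first order ones. We go the other way, starting from a direct proof of the following case of Shen's maximal inequalities \cite{Sh3}.

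\begin{theo}\label{th:max}
Assume \eqref{hyp} and let $4\le p<\infty$. If $u\in\D(H)$ and $Hu\in L^p$, then
\[
\|m^2u\|_p+\sum_{j,k}\|L_jL_ku\|_p\le C\|Hu\|_p .
\]
\end{theo}

The argument has three ingredients.

1) \emph{A weight with small gradient.} Testing $Hu$ against $m^{2p-2}|u|^{p-2}u$ does not work directly, because differentiating the weight produces an error as large as the main term. However, $\rho$ grows sublinearly. It can therefore be replaced by a comparable \emph{larger} function with arbitrarily small Lipschitz constant. The Fefferman--Phong inequality survives with the same constant, and the error is absorbed.

2) \emph{Interpolation in one direction at a time.} No gauge removes $\ba$, but a single $L_j$ is always gauge equivalent to $\frac1i\partial_j$. So $L_j$ has bounded imaginary powers, and $L_jH^{-1/2}$ lies halfway between the identity and $L_j^2H^{-1}$.

3) \emph{An obstacle decomposition}, which gives \eqref{eq:weak}.

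The first two ingredients are what is new in this proof, and both have antecedents. For electric potentials with a small gradient condition, integration by parts of this kind is classical; see \cite{Ok,MPPS}. Auscher and Ben Ali \cite{AB} passed from $\Delta(-\Delta+V)^{-1}$ to Riesz transforms by complex interpolation, and the one-directional gauge appears in Simon \cite{Si}. The third ingredient is due to Ouyang, Spector and Stockdale \cite{OSS}. We follow the scheme of Chen, Jiang, Li and Li \cite{CJLL}, except that we obtain the decomposition from one constrained minimization, which suits complex functions. We claim no novelty for the endpoint estimate (see also \cite{Ou}); it is proved here to make the paper self-contained.

Section 2 lists the classical facts that we quote and proves what we need about $m$. Section 3 contains the proofs of Theorems \ref{th:max} and \ref{th:main}.

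\section{Preliminaries}

The following standard results are used without proof. In (b) and (c), $1<p<\infty$ and $s\in\R$.

\smallskip
(a) \textbf{Diamagnetic inequalities} \cite{LL,Si}. We have $|\nabla|u||\le|Lu|$ for $u\in\V$, and $|e^{-tH}f|\le e^{t\Delta}|f|$ for $f\in L^2$. The first inequality shows that $H$ is injective. By the second, $e^{-tH}$ maps $L^2$ into $L^\infty$ and is a contraction on every $L^r$, $1\le r\le\infty$. So are its averages $\delta(H+\delta)^{-1}$ and $e^{-tH^{1/2}}$.

(b) \textbf{Imaginary powers.} If $H\ge0$ is self-adjoint and injective and $e^{-tH}$ is a contraction on every $L^r$, then $\|H^{is}\|_{p\to p}\le Ce^{\pi|s|}$ \cite{Co}. By the one-dimensional Mikhlin theorem \cite{St1}, the Fourier multiplier $(i\xi_j)^{2is}$ (principal branch) has norm at most $C(1+|s|)e^{\pi|s|}$ on $L^p$.

(c) \textbf{Interior regularity for the Laplacian.} Let $Q'\Subset Q''$ be fixed cubes and $l\in\{1,2\}$. If $v\in L^p(Q'')$ and $\Delta v\in W^{l-2,p}(Q'')$, then $v\in W^{l,p}(Q')$ and
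\[
\|v\|_{W^{l,p}(Q')}\le C\big(\|\Delta v\|_{W^{l-2,p}(Q'')}+\|v\|_{L^p(Q'')}\big).
\]
This is the Calder\'on--Zygmund inequality \cite{St1}, since $v$ is a Newtonian potential plus a harmonic function.

(d) \textbf{Reverse H\"older weights} \cite[Chapter V]{St2}. A weight in $RH_{n/2}$ is doubling and belongs to $RH_q$ for some $q>n/2$.

\smallskip
We assume \eqref{hyp} from now on, and write $Q_x=Q(x,\rho(x))$. The two lemmas of this section are essentially due to Shen \cite{Sh1,Sh2}.

\begin{lemm}\label{lem:rho}
We have $0<\rho<\infty$ and $\rho(x)^2\fint_{Q_x}|B|=1$. Moreover:
\begin{enumerate}
\item For each $\eps>0$ there is $C_\eps$ such that $\rho(y)\le\max\{\eps|x-y|,\,C_\eps\rho(x)\}$ for all $x,y$.
\item $\rho(y)\approx\rho(x)$ for $y\in2Q_x$.
\item $\int_{\R^n}\big(\fint_{\lambda Q_x}F\big)\,dx\approx\int_{\R^n}F$ for measurable $F\ge0$ and $\lambda\in\{1,2\}$.
\end{enumerate}
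\end{lemm}

\begin{proof}
For a cube $Q$ of sidelength $r$, put $N(Q)=r^2\fint_Q|B|$. Take $q$ as in (d) and let $\gamma=2-n/q>0$. If $Q'\subset Q$ has sidelength $r'$, then
\begin{equation}\label{eq:N}
N(Q')\le r'^2\Big(\frac r{r'}\Big)^{n/q}\Big(\fint_Q|B|^q\Big)^{1/q}\le C\Big(\frac{r'}r\Big)^{\gamma}N(Q).
\end{equation}
Thus the continuous function $r\mapsto N(Q(x,r))$ tends to $0$ at $0$ and to $\infty$ at $\infty$. This gives the first assertion.

(1) Suppose that $\rho(y)>\max\{\eps|x-y|,\rho(x)\}$. Then $Q_x\subset(1+2/\eps)Q_y$, and $N((1+2/\eps)Q_y)\le C_\eps$ by doubling. Now \eqref{eq:N} gives $1=N(Q_x)\le C_\eps(\rho(x)/\rho(y))^\gamma$, as required.

(2) Take $\eps=1/(2\sqrt n)$, so that $\eps|x-y|\le\rho(x)/2$. Apply (1) to $(x,y)$ and to $(y,x)$.

(3) By (2) and the continuity of $N$, the function $\rho$ is upper semicontinuous, hence measurable. By (2) again, the set $\{x\,;\,y\in\lambda Q_x\}$ lies between $C^{-1}Q_y$ and $CQ_y$, and $|Q_x|\approx|Q_y|$ on this set. Apply Tonelli's theorem.
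\end{proof}

\noindent\textbf{Gauge transform.} By \eqref{hyp} and Lemma \ref{lem:rho}(2), $B$ is locally Lipschitz. So is the potential given by the Poincar\'e lemma,
\begin{equation}\label{eq:h}
h_j(y)=\sum_{k=1}^ny_k\int_0^1b_{jk}(ty)\,t\,dt,\qquad\curl\bh=B .
\end{equation}
Hence $\ba-\bh=\nabla\phi$ for a real $\phi\in W^{1,2}_{loc}$, and
\begin{equation}\label{eq:gauge}
L(e^{i\phi}v)=e^{i\phi}\big(\tfrac1i\nabla-\bh\big)v .
\end{equation}
Multiplication by $e^{i\phi}$ preserves absolute values, so it suffices to prove Theorems \ref{th:main} and \ref{th:max} for $\bh$ in place of $\ba$. \emph{We may therefore assume that $\ba$ is locally Lipschitz.} In particular $\V\subset W^{1,2}_{loc}$.

\smallskip
\noindent\textbf{Rescaling.} Fix $x$. The substitution $y=x+\rho(x)z$ turns $Q_x$ into the unit cube $Q=Q(0,1)$. It multiplies $L$, $H$, $B$, $\nabla B$ by $\rho(x)$, $\rho(x)^2$, $\rho(x)^2$, $\rho(x)^3$ respectively. By \eqref{hyp} and Lemma \ref{lem:rho}, the rescaled field satisfies
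\begin{equation}\label{eq:unit}
\int_Q|B|=1,\qquad |B|+|\nabla B|\le C\ \text{ on }2Q,
\end{equation}
uniformly in $x$. Here the bound on $|B|$ follows from the other two statements.

\begin{lemm}[Fefferman--Phong inequality]\label{lem:FP}
There is a constant $K>0$ such that $\|mv\|_2\le K\|Lv\|_2$ for all $v\in\V$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:rho}(2) and (3), it is enough to show that $\fint_{2Q_x}|v|^2\le C\rho(x)^2\fint_{2Q_x}|Lv|^2$ for each $x$. We rescale, and write $\|\cdot\|$ for the norm of $L^2(2Q)$.

We use the commutator $[L_j,L_k]=-ib_{jk}$, as in \cite{HM}. For $\psi$ real, Lipschitz and compactly supported,
\[
-i\int\psi\,b_{jk}|v|^2=\langle L_kv,L_j(\psi v)\rangle-\langle L_jv,L_k(\psi v)\rangle .
\]
This holds for smooth $v$, and by density for $v\in W^{1,2}_{loc}$. Fix $\eta\in C_0^\infty(2Q)$ with $0\le\eta\le1$ and $\eta=1$ on $Q$. Take $\psi=\eta b_{jk}$ and sum over $j,k$. With $W=\eta\sum b_{jk}^2$, we obtain from \eqref{eq:unit}
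\[
\int W|v|^2\le C\|Lv\|\big(\|Lv\|+\|v\|\big),\qquad 0\le W\le C,\qquad\int W\ge n^{-2}.
\]
Let $\mu=\fint_{2Q}|v|$. The Poincar\'e and diamagnetic inequalities give $\||v|-\mu\|\le C\|Lv\|$. Therefore
\[
\|v\|^2\le C\int W\mu^2+C\|Lv\|^2\le C\int W|v|^2+C\|Lv\|^2\le C\|Lv\|\big(\|Lv\|+\|v\|\big),
\]
and so $\|v\|\le C\|Lv\|$.
\end{proof}

\section{The magnetic Schr\"odinger operator on $L^p$}

\subsection{Maximal inequalities}

\begin{proof}[Proof of Theorem \ref{th:max}]
\textbf{a) Estimate of $m^2u$.} We may assume that $u$ is bounded. Indeed, $e^{-tH}u$ is bounded, tends to $u$ in $L^2$ as $t\to0$, and satisfies $\|He^{-tH}u\|_p\le\|Hu\|_p$, so Fatou's lemma gives the general case.

Let $\eps=1/(2pK)$ and $\delta>0$, and set
\[
\sigma(x)=\delta+\sup_{y\in\R^n}\big(\rho(y)-\eps|x-y|\big).
\]
By Lemma \ref{lem:rho}(1), $\rho+\delta\le\sigma\le C_\eps\rho+\delta$. Being a finite supremum of $\eps$-Lipschitz functions, $\sigma$ satisfies $|\nabla\sigma|\le\eps$. Put
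\[
\theta=\sigma^{1-p}|u|^{p/2-1},\qquad v=\theta u .
\]
Since $p\ge4$, $\sigma\ge\delta$ and $|u|\in W^{1,2}\cap L^\infty$, we have $\theta\in W^{1,2}\cap L^\infty$. Thus $v$ and $\theta^2u$ belong to $\V$, and the product rule gives
\begin{equation}\label{eq:IMS}
\re\langle Hu,\theta^2u\rangle=\re\langle Lu,L(\theta^2u)\rangle=\|Lv\|_2^2-\|u\nabla\theta\|_2^2 .
\end{equation}
Differentiating $\theta$ and $|v|=\sigma^{1-p}|u|^{p/2}$, we find
\[
|u|\nabla\theta=\Big(1-\frac2p\Big)\nabla|v|-\Big(2-\frac2p\Big)\frac{|v|}{\sigma}\,\nabla\sigma .
\]
Because $\sigma\ge\rho$, Lemma \ref{lem:FP} gives $\|v/\sigma\|_2\le K\|Lv\|_2$. With the diamagnetic inequality, this yields
\[
\|u\nabla\theta\|_2\le\Big(1-\frac2p+2\eps K\Big)\|Lv\|_2=\Big(1-\frac1p\Big)\|Lv\|_2 .
\]
So \eqref{eq:IMS} is at least $\frac1p\|Lv\|_2^2$. Since $|\theta^2u|=|\sigma^{-2}u|^{p-1}$, H\"older's inequality gives
\[
\|\sigma^{-2}u\|_p^p=\|v/\sigma\|_2^2\le K^2\|Lv\|_2^2\le pK^2\,\|Hu\|_p\,\|\sigma^{-2}u\|_p^{p-1}.
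\]
The left side is finite, so $\|\sigma^{-2}u\|_p\le pK^2\|Hu\|_p$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:m2}
\|m^2u\|_p\le pK^2C_\eps^2\,\|Hu\|_p .
\end{equation}

\textbf{b) Estimate of $L_jL_ku$.} By \eqref{eq:m2}, $u\in L^p_{loc}$. Fix $x$, rescale, and define $\bh$ and $\phi$ by \eqref{eq:h} and \eqref{eq:gauge} for the rescaled field. By \eqref{eq:unit}, $|\bh|+|\nabla\bh|\le C$ on $2Q$. The function $w=e^{-i\phi}u$ satisfies $(\frac1i\nabla-\bh)^2w=e^{-i\phi}Hu$, that is,
\[
\Delta w=2i\dv(\bh w)+\big(|\bh|^2-i\dv\bh\big)w-e^{-i\phi}Hu .
\]
Let $X=\|Hu\|_{L^p(2Q)}+\|u\|_{L^p(2Q)}$. Fact (c) with $l=1$ gives $\|w\|_{W^{1,p}(\frac32Q)}\le CX$. The equation then bounds $\Delta w$ in $L^p(\frac32Q)$, and (c) with $l=2$ gives $\|w\|_{W^{2,p}(Q)}\le CX$. By \eqref{eq:gauge}, $|L_jL_ku|\le C(|\nabla^2w|+|\nabla w|+|w|)$ on $Q$. In the original variables, using Lemma \ref{lem:rho}(2), this reads
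\[
\fint_{Q_x}|L_jL_ku|^p\le C\fint_{2Q_x}\big(|Hu|^p+|m^2u|^p\big).
\]
Integrate in $x$, and apply Lemma \ref{lem:rho}(3) and \eqref{eq:m2}.
\end{proof}

\subsection{The weak type estimate}

This subsection does not use \eqref{hyp}. Write $A=H^{1/2}$.

\begin{lemm}[Obstacle decomposition]\label{lem:obs}
Let $f\in L^1\cap L^2$ and $\alpha,\delta>0$. There exist $w\in\V$ and $g\in L^2$ such that
\[
f=(A+\delta)w+g,\qquad\|g\|_2^2\le\alpha\|f\|_1,\qquad|\{w\ne0\}|\le\|f\|_1/\alpha .
\]
\end{lemm}

\begin{proof}
We may assume that $f\neq0$. The set $\mathcal C=\{g\,;\ \|g\|_\infty\le\alpha,\ \|g\|_1\le\|f\|_1\}$ is convex and closed in $L^2$, and its elements satisfy $\|g\|_2^2\le\alpha\|f\|_1$. So the continuous convex functional $\langle(A+\delta)^{-1}(f-g),f-g\rangle$ has a minimizer $g\in\mathcal C$. Put $w=(A+\delta)^{-1}(f-g)$. The first variation gives
\begin{equation}\label{eq:var}
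\re\langle g',w\rangle\le\re\langle g,w\rangle\qquad\text{for all }g'\in\mathcal C .
\end{equation}

Suppose that $|\{w\ne0\}|>\|f\|_1/\alpha$. Then there are $\tau>0$ and a set $E$ of measure $\|f\|_1/\alpha$ such that $|w|\ge\tau$ on $E$ and $|w|\le\tau$ off $E$. Write $w=w_1+w_2$, where $w_1=w\min\{1,\tau/|w|\}$. The function $w_2$ vanishes off $E$, so it is integrable. Taking $g'=\alpha\mathbf 1_E\,w/|w|$ in \eqref{eq:var}, we get
\[
\tau\|f\|_1+\alpha\|w_2\|_1\le\re\langle g,w\rangle\le\re\langle g,w_1\rangle+\alpha\|w_2\|_1 .
\]
Hence $\re\langle g,w_1\rangle\ge\tau\|f\|_1\ge\re\langle f,w_1\rangle$, that is, $\re\langle(A+\delta)w,w_1\rangle\le0$.

On the other hand, $e^{-tA}$ is a contraction on $L^2$ and on $L^1$, so
\[
\re\langle e^{-tA}w,w_1\rangle\le\|w_1\|_2^2+\tau\|w_2\|_1=\langle w,w_1\rangle .
\]
Differentiating at $t=0$ gives $\re\langle Aw,w_1\rangle\ge0$. Since $\delta\langle w,w_1\rangle>0$, this is a contradiction.
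\end{proof}

Now let $\Rz_\delta=L(A+\delta)^{-1}=\Rz A(A+\delta)^{-1}$, which is a contraction on $L^2$. The lemma gives $\Rz_\delta f=Lw+\Rz_\delta g$. As $w\in W^{1,1}_{loc}$, we have $Lw=0$ almost everywhere on $\{w=0\}$. Therefore
\[
|\{|\Rz_\delta f|>\alpha\}|\le|\{w\ne0\}|+\alpha^{-2}\|g\|_2^2\le\frac2\alpha\|f\|_1 .
\]
When $\delta\to0$, $\Rz_\delta f\to\Rz f$ in $L^2$, and Fatou's lemma gives
\begin{equation}\label{eq:w11}
|\{|\Rz f|>\alpha\}|\le\frac2\alpha\|f\|_1,\qquad f\in L^1\cap L^2 .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

Estimate \eqref{eq:weak} is \eqref{eq:w11} with $f=H^{1/2}u$. By \eqref{eq:w11} and the Marcinkiewicz theorem, it suffices to prove \eqref{eq:Lp} for $4\le p<\infty$. We may also assume that $f=Hu$ with $u\in\D(H)$. Indeed, $H(H+\delta)^{-1}f$ has this form, has $L^p$ norm at most $2\|f\|_p$, and tends to $f$ in $L^2$ as $\delta\to0$.

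Fix $j$, and let $\phi_j$ be the primitive of $a_j$ in the variable $x_j$ that vanishes for $x_j=0$. It is real and locally Lipschitz, and
\begin{equation}\label{eq:conj}
\partial_j(e^{-i\phi_j}v)=i\,e^{-i\phi_j}L_jv .
\end{equation}
For $g\in C_0^\infty(\R^n)$ and $0\le\re z\le1$, define $g_z$ by $\widehat{g_z}=(i\xi_j)^{2z}\,\widehat g$. Thus $g_{1/2}=\partial_jg$ and $g_{1+is}=\partial_j^2g_{is}$. Set
\[
\Phi(z)=e^{z^2}\int_{\R^n}e^{-i\phi_j}\,(H^{-z}f)\,g_z\,dx .
\]
As maps into $L^2$, both $H^{-z}f=H^{1-z}u$ and $g_z$ are continuous on the strip, holomorphic inside, and $O(e^{\pi|\im z|})$. So $\Phi$ is bounded and continuous on the strip and holomorphic inside.

On the line $\re z=0$, fact (b) gives
\[
|\Phi(is)|\le e^{-s^2}\|H^{-is}f\|_p\|g_{is}\|_{p'}\le C\|f\|_p\|g\|_{p'} .
\]
On the line $\re z=1$, put $u_s=H^{-is}u$. Then $u_s\in\D(H)$ and $Hu_s=H^{-is}f\in L^p$, so Theorem \ref{th:max} gives $\|L_j^2u_s\|_p\le C\|H^{-is}f\|_p$. We integrate by parts twice using \eqref{eq:conj}. This is legitimate because $g_{is}$ is a limit of test functions in $W^{2,2}\cap L^{p'}$. We obtain
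\begin{align*}
|\Phi(1+is)|&=e^{1-s^2}\Big|\int e^{-i\phi_j}(L_j^2u_s)\,g_{is}\Big|\\
&\le Ce^{-s^2}\|H^{-is}f\|_p\|g_{is}\|_{p'}\le C\|f\|_p\|g\|_{p'} .
\end{align*}
By the three lines theorem and \eqref{eq:conj},
\[
\Big|\int e^{-i\phi_j}(L_jH^{-1/2}f)\,g\Big|=e^{-1/4}|\Phi(1/2)|\le C\|f\|_p\|g\|_{p'} .
\]
Since $g$ is arbitrary, $\|L_jH^{-1/2}f\|_p\le C\|f\|_p$. \qed

\begin{rem}
The same argument proves \cite[Theorem 1.5]{BA}, in which a potential $V\ge0$ is added to $H$. There $m=m(\cdot,|B|+V)$, and one assumes $|B|+V\in RH_{n/2}$, $V\le c\,m^2$ and $|\nabla B|\le c\,m^3$. Use the weight $|B|+V$ in Lemma \ref{lem:rho}, and add $V$ to $W$ in the proof of Lemma \ref{lem:FP}. Replace $\|Lv\|_2^2$ by $\|Lv\|_2^2+\|V^{1/2}v\|_2^2$ in that lemma and in step a). In step b), $V$ is one more bounded coefficient, and the rest is unchanged. We do not treat the results of \cite{BA} for general $V\in RH_q$.
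\end{rem}

\end{document}
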